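\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Three consequences of BD-$\N$ in the extensional model]{Short proofs for three consequences of BD-$\N$ in the extensional model of continuous functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann showed that the extensional realizability model over Kleene's second model $K_2$ realizes the closure of the anti-Specker spaces under products, but realizes neither the Riemann Permutation Theorem nor the Cauchyness of partially Cauchy sequences. We give short, self-contained proofs of all three results. The realizer for products is written down directly. The two negative results are proved together, by a greedy choice of a subseries of the harmonic series.
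\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discussion}
Ishihara's boundedness principle BD-$\N$ \cite{Ishihara} is classically true but not constructively provable. Among its consequences are the Riemann Permutation Theorem \cite{BB,BBDS}, the closure of the anti-Specker spaces under products \cite{Bridges} and, by unpublished work of Richman, the Cauchyness of all partially Cauchy sequences. Lubarsky and Diener \cite{LD} used topological models to place each of these strictly between provability and BD-$\N$. They asked what happens in the realizability models where BD-$\N$ fails, for which see Lietz and Streicher \cite{LS}.

Normann \cite{Normann} answered this for the extensional model over $K_2$, and his are the only earlier proofs that we know. For products, he introduces compactness bases, translates realizers into such bases and back, and shows that the bases can be multiplied. For the negative results, he analyses the clopen sets in a quotient topology on the rational Cauchy sequences. The Riemann Permutation Theorem then needs a further construction in stages, which keeps the tail sums of all rearrangements of a series away from countably many critical values, and a decision procedure based on that construction.

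We will prove the same results without these tools. For a product $X\times Y$, one run of the realizer for $Y$ on a trivial sequence produces, at each point of $X$, the number that the realizer for $X$ asks for. For the negative results we only look at subseries of the harmonic series. If each term is followed by its negative, then every rearrangement has sum $0$. The least rate of convergence to this known limit is continuous for an elementary reason, so no critical values have to be avoided.

As in \cite{Normann}, we reason classically about the model.

\subsection{Main Results}
The following hold for the extensional model over $K_2$, with the statements interpreted as in \cite{Normann}.
\begin{enumerate}
\item Closure of the anti-Specker spaces under products is realized. The realizer is computable, and is the same for all spaces and namings.
\item The statement that every partially Cauchy sequence is Cauchy has no realizer.
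\item The Riemann Permutation Theorem has no realizer.
\end{enumerate}

\subsection{Outline}
Section \ref{background} says what realizers of the three statements are. Result (1) is Theorem \ref{product} in Section \ref{specker}. Results (2) and (3) form Theorem \ref{negative} in Section \ref{refuting}. These two sections are independent of each other. Section \ref{conclusion} contains some closing comments.

\subsection{Acknowledgements}
The three results are Normann's, and we keep three of his ideas: testing a realizer on the constant sequence $\ast,\ast,\ldots$ and then changing one term, using least moduli to obtain extensional realizers, and deriving the contradiction from a lack of clopen sets. Lemma \ref{greedy} is a version of Erd\H{o}s's argument \cite{Erdos} on the rational points of Hilbert space. Schr\"oder \cite{Schroder} applied that argument to the continuous functionals, through a subspace of $\ell_1$, and Dijkstra and van Mill \cite{DvM} connect Erd\H{o}s's spaces with ideals on $\N$. Series with sum $0$ already occur in the topological countermodel to the Riemann Permutation Theorem in \cite{LD}. No result from these papers is assumed below.

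\section{Background}\label{background}

\subsection{Kleene's second model}
We write $\bar f(n)$ for the number coding the sequence $f(0),\ldots,f(n-1)$, and $k\cat f$ for $f$ with $k$ put in front. For $h,f\in\N^\N$, let
\[
h*f=h(\bar f(n))-1,\quad\text{where $n$ is least with } h(\bar f(n))>0,
\]
and let $(h\bullet f)(k)=h*(k\cat f)$. These partial operations, which go back to Kleene \cite{Kleene}, are computable and hence continuous on their domains.

Let $P\subseteq\N^\N$. A \emph{name} of $F:P\to\N$ is an $h$ with $h*p=F(p)$ for all $p\in P$. Names of functions $P\to\N^\N$ are defined in the same way with $\bullet$. In the extensional model a realizer is a function that has a name. When such a function is the argument of another realizer, the value must be the same for all its names.

We let $\langle f,g\rangle$ be the interleaving of $f$ and $g$. A sequence $\{f_i\}_{i\in\N}$ of functions is identified with the function $\langle i,j\rangle\mapsto f_i(j)$, where the pairing of numbers is a computable bijection with $\langle i,j\rangle\geq i$.

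We use the standard \emph{parameter theorem}: if $\Phi$ is a partial computable functional, then from $a\in\N^\N$ we can compute a name of $\lambda f.\Phi(a,f)$. (At $\bar f(n)$, the name reports the outcome of $n$ steps of the computation using only $\bar f(n)$.) In particular it does not matter whether functionals of several variables are curried. The topological counterpart is also standard.

\begin{lemma}\label{names}
Let $D,P\subseteq\N^\N$, and let $G$ be a continuous function from $D\times P$ to $\N$ or to $\N^\N$. There is a continuous map $a\mapsto h_a$ from $D$ to $\N^\N$ such that $h_a$ is a name of $\lambda p.G(a,p)$.
\end{lemma}

\begin{proof}
Let $G$ take values in $\N$. For a sequence $\sigma$ of length $n$, consider the pairs $(a',p)\in D\times P$ such that $a'$ extends $\bar a(n)$ and $p$ extends $\sigma$. Put $h_a(\sigma)=v+1$ if there are such pairs and $G$ has the value $v$ on all of them. Otherwise put $h_a(\sigma)=0$. This depends only on $\bar a(n)$, so $a\mapsto h_a$ is continuous. For $p\in P$, a positive value $h_a(\bar p(n))$ must be $G(a,p)+1$, and there is a positive value because $G$ is continuous. If $G$ takes values in $\N^\N$, apply this to $(a,k\cat p)\mapsto G(a,p)(k)$.
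\end{proof}

\subsection{The Riemann Permutation Theorem}
The principle {\bf RPT} says that a series converges absolutely if all its rearrangements converge. As in \cite{Normann}, it suffices to refute it for rational terms. We identify the discrete set $\Q$ with $\N$ through an enumeration.

A \emph{modulus} for a sequence $\{a_m\}_{m\in\N}$ is a function $\mu$ such that $|a_i-a_j|<2^{-n}$ whenever $i,j\geq\mu(n)$. For $x\in\Q^\N$, a realizer of the hypothesis of {\bf RPT} is a function $F$, with a name, that sends each permutation $p$ of $\N$ to a modulus for the sequence $\{\sum_{i<m}x_{p(i)}\}_{m\in\N}$.

A realizer of {\bf RPT} is a functional $M$ that sends each such pair $(x,F)$ to a modulus for $\{\sum_{i<m}|x_i|\}_{m\in\N}$, and for which there is an $\alpha\in\N^\N$ with
\begin{equation}\label{track}
(\alpha\bullet x)\bullet h=M(x,F)\quad\text{for every name $h$ of $F$.}
\end{equation}

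\subsection{Partially Cauchy sequences}
Let $p$ range over the functions with $p(m)\geq m$ for all $m$. A sequence $x\in\Q^\N$ is \emph{partially Cauchy} if $\operatorname{diam}\{x_m,\ldots,x_{p(m)}\}\to0$ for each $p$. A realizer of this is a function $F$, with a name, such that each $F(p)$ is increasing and
\[
\operatorname{diam}\{x_m,\ldots,x_{p(m)}\}<2^{-n}\quad\text{for all } m\geq F(p)(n).
\]
We write ${\bf pC}\Rightarrow{\bf C}$ for the statement that all such sequences are Cauchy. A realizer of it is a functional $M$ that sends each such pair $(x,F)$ to a modulus for $x$, and that satisfies \eqref{track} for some $\alpha$.

\subsection{Anti-Specker spaces}
Let $(X,d)$ be a metric space with $d\leq1$. A \emph{metric naming} of $X$ consists of a set $A\subseteq\N^\N$ and a surjection $\nu:A\to X$, together with a continuous map giving a name of the real $d(\nu(f),\nu(g))$ from $f,g\in A$. Thus $\nu$ is continuous.

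We add to $X$ a point $\ast$ at distance $1$ from all the others, and give it the zero function $f_\ast$ as its name. Following \cite{Normann}, we let the functions in $A$ have only positive values, so that we can decide whether a name is $f_\ast$.

The space $X$ is \emph{anti-Specker} if each sequence in $X\cup\{\ast\}$ that is eventually bounded away from each point of $X$ is eventually equal to $\ast$.

\begin{defi}\label{avoid}
Let $s=\{f_i\}_{i\in\N}$ be a sequence from $A\cup\{f_\ast\}$.
\begin{enumerate}
\item[a)] A function $H:A\to\N$ with a name \emph{realizes that $s$ avoids $X$} if
\[
d(\nu(f),\nu(f_i))\geq2^{-H(f)}\quad\text{for all $f\in A$ and all $i\geq H(f)$.}
\]
\item[b)] An \emph{anti-Specker realizer} for $X$ is a functional $M$, defined on all such pairs $(s,H)$, with $f_i=f_\ast$ for all $i\geq M(s,H)$. It must have a name, that is, an $\alpha$ with $\alpha*\langle s,h\rangle=M(s,H)$ for every name $h$ of $H$.
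\end{enumerate}
\end{defi}

In \cite{Normann}, $H(f)$ is a pair $\langle n,m\rangle$, with $n$ for the distance and $m$ for the index. The maps $\langle n,m\rangle\mapsto\max\{n,m\}$ and $k\mapsto\langle k,k\rangle$ translate computably between the two conventions. In neither of them is $H$ required to agree on different names of one point.

If $(B,\eta)$ is a metric naming of $Y$, we give $X\times Y$ the maximum metric, and name $(\nu(f),\eta(g))$ by $\langle f,g\rangle$. The extra point has the name $\langle f_\ast,f_\ast\rangle=f_\ast$.

\section{Products of anti-Specker spaces}\label{specker}

Let $X$ and $Y$ have metric namings $(A,\nu)$ and $(B,\eta)$, and let $\beta$ be a name of an anti-Specker realizer $M_Y$ for $Y$. Suppose that $H$, with name $h$, realizes that $s=\{\langle f_i,g_i\rangle\}_{i\in\N}$ avoids $X\times Y$. Put $x_i=\nu(f_i)$ and $y_i=\eta(g_i)$. Then $x_i=\ast$ exactly when $y_i=\ast$, and for $f\in A$, $g\in B$ and $l=H(\langle f,g\rangle)$ we have
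\begin{equation}\label{max}
\max\{d(\nu(f),x_i),\,d(\eta(g),y_i)\}\geq2^{-l}\quad\text{for all } i\geq l.
\end{equation}

\begin{lemma}\label{project}
From $\beta$ and $h$ we can compute a name of a function $G$ realizing that $\{f_i\}_{i\in\N}$ avoids $X$.
\end{lemma}

\begin{proof}
Given $f\in A$, compute a name $h_f$ of $\lambda g.H(\langle f,g\rangle)$. Let $o$ be the sequence with all terms equal to $f_\ast$. Any function $B\to\N$ with a name realizes that $o$ avoids $Y$, so
\[
b=\beta*\langle o,h_f\rangle
\]
is defined. By following this computation we find an $L$ such that it reads $o$ and $h_f$ only below $L$. Put
\[
G(f)=\max\{L,\,b,\,h_f(0),\ldots,h_f(L-1)\}.
\]
The parameter theorem gives a name of $G$, computed from $\beta$ and $h$.

Let $k=G(f)$, and assume for a contradiction that $d(\nu(f),x_i)<2^{-k}$ for some $i\geq k$. Then $x_i\neq\ast$, so $g_i\neq f_\ast$. Let $s'$ be the sequence with $g_i$ at place $i$ and $f_\ast$ elsewhere, and let
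\[
h'(t)=\begin{cases}h_f(t)&\text{if } t<L,\\ i+2&\text{if } t\geq L.\end{cases}
\]
Since $h'$ has only finitely many zeros, it is a name of a function $H':B\to\N$.

\medskip
\noindent\emph{Claim.} $H'$ realizes that $s'$ avoids $Y$.

\medskip
\noindent\emph{Proof of Claim.} Let $g\in B$ and $l=H'(g)$. Terms equal to $\ast$ are at distance $1$ from $\eta(g)$, so only the term at place $i$ needs attention. If the computation of $h'*g$ reads $h'$ at some $t\geq L$, then $l=i+1$ and there is nothing to check. Otherwise it is the same computation as that of $h_f*g$. Then $l=H(\langle f,g\rangle)$, and $l+1$ is among $h_f(0),\ldots,h_f(L-1)$, so $l<k\leq i$. As $d(\nu(f),x_i)<2^{-k}<2^{-l}$, inequality \eqref{max} gives $d(\eta(g),y_i)\geq2^{-l}$. The claim is proved.

\medskip
Since $i\geq L$, the functions $s'$ and $o$ agree below $L$, and so do $h'$ and $h_f$. Hence $M_Y(s',H')=b\leq k\leq i$. This is impossible, because the term of $s'$ at place $i$ is not $f_\ast$.
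\end{proof}

\begin{thm}\label{product}
From names of anti-Specker realizers $M_X$ and $M_Y$ for $X$ and $Y$ we can compute a name of an anti-Specker realizer $M$ for $X\times Y$. The algorithm does not depend on the spaces or their namings, and $M$ does not depend on the names chosen.
\end{thm}

\begin{proof}
Given $s$ and $h$, use Lemma \ref{project} to compute $m=M_X(\{f_i\}_{i\in\N},G)$. All terms of $s$ from place $m$ on are $f_\ast$. By inspecting the first $m$ terms we find the least number with this property, and we let it be $M(s,H)$. This number depends on $s$ alone, although $G$ and $m$ may depend on the names. The parameter theorem yields a name of $M$ from the names of $M_X$ and $M_Y$.
\end{proof}

This proves result (1). Normann also determines which spaces have realizers. We did not need this, but we include a proof for completeness.

\begin{prop}
A space $X$ with a metric naming has an anti-Specker realizer if and only if it is compact.
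\end{prop}

\begin{proof}
If $X$ is not compact, take a sequence $\{x_i\}_{i\in\N}$ in $X$ without cluster points. For $\sigma$ of length $k$, let $h(\sigma)=k+1$ if $d(\nu(f),x_i)\geq2^{-k}$ for all $i\geq k$ and all $f\in A$ extending $\sigma$, and let $h(\sigma)=0$ otherwise. Each point has a neighbourhood containing $x_i$ for only finitely many $i$, and $\nu$ is continuous, so $h*f$ is defined for all $f\in A$. Thus $h$ names a realizer that a sequence of names of the $x_i$ avoids $X$. No term is $\ast$, so there is no anti-Specker realizer.

Let $X$ be compact, and let $h$ name a realizer $H$ that $s$ avoids $X$. Finitely many of the open balls with centre $\nu(f)$ and radius $2^{-H(f)}$ cover $X$. If $m$ is the largest of the values $H(f)$ involved, then $s$ is $f_\ast$ from place $m$ on. These values are fixed by an initial segment of $h$, so the same $m$ works for all such pairs near $(s,h)$. The least place from which $s$ is $f_\ast$ is therefore a locally constant function of $(s,h)$. It depends only on $s$, and it has a name by Lemma \ref{names}.
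\end{proof}

\section{{\bf RPT} and ${\bf pC}\Rightarrow{\bf C}$ have no realizers}\label{refuting}

\subsection{Subseries of the harmonic series}
We identify a set $T\subseteq\N$ with its characteristic function, so that sets carry the product topology. Let
\[
w_N(T)=\sum_{i\geq N}\frac{T(i)}{i+1},\qquad w(T)=w_0(T),\qquad \I=\{T\subseteq\N\mid w(T)<\infty\}.
\]
For $S\in\I$, let $D_S\subseteq\I$ consist of the sets with at most one element outside $S$. The tails are uniformly small on $D_S$:
\begin{equation}\label{tails}
\sup_{T\in D_S}w_N(T)\leq w_N(S)+\frac1{N+1}\longrightarrow0\quad\text{as } N\to\infty.
\end{equation}

\begin{lemma}\label{greedy}
No function $\phi:\I\to\N$ with $w\leq\phi$ has a continuous restriction to every $D_S$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is such a function, and let $k=\phi(\emptyset)$. Define $S$ by recursion: having determined $S_j=S\cap[0,j)$, let
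\[
j\in S\iff\phi(S_j\cup\{j\})=k.
\]
By induction $\phi(S_j)=k$ for all $j$. Hence $w(S_j)\leq k$ for all $j$, and $S\in\I$. The sets $S_j$ and $S_j\cup\{j\}$ belong to $D_S$, and both sequences converge to $S$. The first gives $\phi(S)=k$, and then the second gives $\phi(S_j\cup\{j\})=k$ for all large $j$. So $S$ is cofinite, which contradicts the divergence of the harmonic series.
\end{proof}

\subsection{The proofs}
We treat the two statements together. For each of them we define a set $P\subseteq\N^\N$, rational sequences $x^T$ for $T\in\I$, and rational numbers $u_m(T,p)$ for $p\in P$.

\begin{itemize}
\item[-] For ${\bf pC}\Rightarrow{\bf C}$, let $P$ be the set of $p$ with $p(m)\geq m$ for all $m$, and put
\[
x^T_m=\sum_{i<m}\frac{T(i)}{i+1},\qquad u_m(T,p)=x^T_{p(m)}-x^T_m=\operatorname{diam}\{x^T_m,\ldots,x^T_{p(m)}\}.
\]
\item[-] For {\bf RPT}, let $P$ be the set of permutations of $\N$, and put
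\[
x^T_{2i}=\frac{T(i)}{i+1},\qquad x^T_{2i+1}=-\frac{T(i)}{i+1},\qquad u_m(T,p)=\sum_{i<m}x^T_{p(i)}.
\]
\end{itemize}
In both cases $T\mapsto x^T$ is continuous, and each $u_m$ is locally constant in $(T,p)$. Define
\[
F_T(p)(n)=n+\min\{m\mid |u_j(T,p)|<2^{-n-1}\text{ for all } j\geq m\}.
\]
The summand $n$ is there only to make $F_T(p)$ strictly increasing.

\begin{lemma}\label{modulus}
In both cases, for each $S\in\I$, the map $(T,p)\mapsto F_T(p)$ is defined and continuous on $D_S\times P$.
\end{lemma}

\begin{proof}
Fix $p\in P$ and $n$. By \eqref{tails}, choose $N$ with $w_N(T)<2^{-n-1}$ for all $T\in D_S$. There is an $m_0$ such that
\begin{equation}\label{bound}
|u_j(T,q)|\leq w_N(T)\quad\text{whenever $j\geq m_0$ and $q\in P$ extends $\bar p(m_0)$.}
\end{equation}
For ${\bf pC}\Rightarrow{\bf C}$, take $m_0=N$. For {\bf RPT}, take $m_0$ so large that $0,\ldots,2N-1$ occur among $p(0),\ldots,p(m_0-1)$. Then the pair of terms $x^T_{2i},x^T_{2i+1}$ contributes $0$ to $u_j(T,q)$ if $i<N$, and at most $T(i)/(i+1)$ in absolute value if $i\geq N$.

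By \eqref{bound}, for all $T\in D_S$ and all $q\in P$ extending $\bar p(m_0)$, the number $F_T(q)(n)$ exists and is determined by the values $u_j(T,q)$ with $j<m_0$. These finitely many values are locally constant in $(T,q)$.
\end{proof}

\begin{thm}\label{negative}
Neither ${\bf pC}\Rightarrow{\bf C}$ nor {\bf RPT} has a realizer in the extensional model over $K_2$.
\end{thm}

\begin{proof}
Assume that $M$ realizes one of the statements, with $\alpha$ as in \eqref{track}, and use the corresponding definitions above.

Let $T\in\I$. Since $T\in D_T$, Lemmas \ref{modulus} and \ref{names} show that $F_T$ is defined on $P$ and has a name. It realizes the hypothesis of the statement for $x^T$. For ${\bf pC}\Rightarrow{\bf C}$ this is immediate, and for {\bf RPT} it holds because two partial sums of absolute value below $2^{-n-1}$ differ by less than $2^{-n}$. We may therefore put
\[
\phi(T)=M(x^T,F_T)(0)+1.
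\]

Let $a_m=x^T_m$ in the first case, and $a_m=\sum_{i<m}|x^T_i|$ in the second. Either way $a_m\leq m$, the limit of $\{a_m\}_{m\in\N}$ is at least $w(T)$, and $M(x^T,F_T)$ is a modulus for this sequence. With $m=M(x^T,F_T)(0)$ we get
\[
w(T)\leq\lim_{j\to\infty}a_j\leq a_m+1\leq m+1=\phi(T).
\]

Now let $S\in\I$. By Lemmas \ref{modulus} and \ref{names}, we can choose names $h_T$ of $F_T$ continuously in $T\in D_S$. By \eqref{track},
\[
\phi(T)=\big((\alpha\bullet x^T)\bullet h_T\big)(0)+1\quad\text{for } T\in D_S,
\]
so $\phi$ is continuous on $D_S$. This contradicts Lemma \ref{greedy}.
\end{proof}

\begin{rem}
The name $h_T$ depends on $S$, while the function $F_T$ does not. Extensionality of $M$ is what makes the continuous functions on the various sets $D_S$ restrictions of a single $\phi$.
\end{rem}

\section{Conclusion}\label{conclusion}
We have obtained the three results of \cite{Normann} from the definitions of the realizers. The proof of Theorem \ref{negative} uses the modulus supplied by $M$ only to bound $w(T)$. It therefore also shows that the model does not realize that partially Cauchy sequences are bounded, even for nondecreasing sequences. Nor does it realize that $\sum|x_i|$ has bounded partial sums whenever all rearrangements of $\sum x_i$ converge to $0$.

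Lemma \ref{project} looks at how much of its input a name of $M_Y$ reads, so it is an argument about the model and not one inside it. It does not answer Normann's question whether closure under products follows from principles such as the fan theorem and bar recursion.

\end{document}
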